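# The Quantum $n$-Space and All Its $U_q(\mathfrak g)$-Module Algebra Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu realized $U_q(\mathfrak{sl}_n)$ by $q$-differential operators which make the quantum $n$-space a module algebra. For $q$ not a root of unity, we determine all $U_q(\mathfrak g)$-module algebra structures on this space, over any field, for every $n$ and every symmetrizable Kac–Moody algebra $\mathfrak g$. The action is not assumed to be graded, nor the Cartan generators to be diagonal. The connected types that occur are exactly $A_m$ $(m\le n)$ and $A_n^{(1)}$, and Hu's operators are determined up to scalars by their Cartan part. The proof rests on a rigidity theorem for $U_q(\mathfrak{sl}_2)$ which holds on every multiparameter quantum space. As an application, when $q^2$ has finite order greater than $10$, we determine the simple Lie algebras whose quantum groups act on the quantum restricted divided power algebra.

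## 1. Introduction and Preliminaries

**1.1** Let $k$ be a field, let $q\in k^*$ with $q^2\ne1$, and let
$$A=k[A_q^{n|0}]=k\langle x_1,\dots,x_n\rangle/(x_tx_s-q\,x_sx_t,\ s<t).$$
Write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\mathbb Z^n$, and put $\alpha_s=\varepsilon_s-\varepsilon_{s+1}$, $|\beta|=\sum\beta_s$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. The quantum divided power algebra $\mathcal A_q(n)$ is obtained by specializing the integral form of $A$ with basis $x^{(\beta)}=x^\beta/\prod_s[\beta_s]!$. It equals $A$ unless $q$ is a root of unity. If $q^2$ has order $l\ge 3$, the $x^{(\beta)}$ with all $\beta_s<l$ span the restricted subalgebra $\mathcal A_q(n,\mathbf 1)\cong A/(x_1^l,\dots,x_n^l)$.

Hu [5, Theorem 4.1] proved that the formulas
$$e_sx^{(\beta)}=[\beta_s+1]x^{(\beta+\alpha_s)},\quad f_sx^{(\beta)}=[\beta_{s+1}+1]x^{(\beta-\alpha_s)},\quad K_sx^{(\beta)}=q^{\beta_s-\beta_{s+1}}x^{(\beta)}\tag{i}$$
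make these algebras $U_q(\mathfrak{sl}_n)$-module algebras. We ask which $U_q(\mathfrak g)$ can act in this manner, and in how many ways.

**1.2** For $k=\mathbb C$ and $q$ not a root of unity, Duplij and Sinel'shchikov [3] answered this for $\mathfrak g=\mathfrak{sl}_2$ and $n=2$. The closest work to ours is that of Duplij, Hong and Li [2]. They classify the $U_q(\mathfrak{sl}_{m+1})$-structures with $m\ge2$ for $n=2$, and for $n=3$ with diagonal Cartan generators, and they obtain structures for $n\ge4$. Their method compares coefficients of low degree. Already for $\mathfrak{sl}_2$ and $n=3$ it leaves infinitely many coefficients undetermined (Lemmas 4.4 and 4.5 of the arXiv version).

That (i) extends to $U_q(\mathfrak{sl}_{n+1})$ is known [6, 10], and a further extension to the affine algebra is to be expected from Jimbo's evaluation map [8]. Our contribution is the complete list of structures, with the bounds and uniqueness statements that follow from it.

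In section 2 we encode each pair $e_i,f_i$ by two Laurent polynomials $u_i,v_i$. In section 3 we prove that one of the two is a monomial, which settles the case of $\mathfrak{sl}_2$. Section 4 contains the main result, Theorem 4.3, the classification for all $n$ and all $\mathfrak g$. For instance, when $2\le m\le n$ there are exactly $2(3n-2m+1)$ nondegenerate $U_q(\mathfrak{sl}_{m+1})$-structures up to isomorphism, with four more if $(n,m)=(3,2)$. Section 5 concerns roots of unity. There we determine which simple Lie algebras occur, but we do not list the structures.

**1.3** Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, and let $r_i$ be positive integers such that $b_{ij}=r_ia_{ij}$ is symmetric. Put $q_i=q^{r_i}$, and for $i\ne j$ put
$$S_{ij}(y,z)=\sum_{m=0}^{N}(-1)^m{N\brack m}_{q_i}y^{N-m}z\,y^m,\qquad N=1-a_{ij}.$$
The algebra $U_q(\mathfrak g)$ is generated by $e_i,f_i$ and commuting invertible elements $K_i$, with relations
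$$K_ie_jK_i^{-1}=q^{b_{ij}}e_j,\qquad K_if_jK_i^{-1}=q^{-b_{ij}}f_j,\qquad [e_i,f_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
and $S_{ij}(e_i,e_j)=S_{ij}(f_i,f_j)=0$ for $i\neq j$. We use the coproduct of [5]. Thus a *module algebra structure* is an action in which the $K_i$ are algebra automorphisms and
$$e_i(ab)=e_i(a)K_i(b)+a\,e_i(b),\qquad f_i(ab)=f_i(a)b+K_i^{-1}(a)f_i(b).$$
A map obeying the first rule is a *$K_i$-derivation*. The map $f_iK_i$ is one as well. Two structures are *isomorphic* if they are conjugate under an algebra automorphism.

**Until section 5, $q$ is not a root of unity.** If $e_i$ acts as zero, then $K_i^2=1$. Conversely, $K_i^2=1$ forces $e_j=f_j=0$ whenever $b_{ij}\ne0$. In that case the whole component of $i$ acts merely through commuting automorphisms of square $1$, which commute with the rest of the action. We therefore consider only *nondegenerate* structures, those in which no $e_i$ acts as zero.

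**1.4** Let $\theta$ be any bicharacter of $\mathbb Z^n$ with $\theta(\beta,\beta)=1$. The quantum torus $T$ has basis $x^\beta=x_1^{\beta_1}\cdots x_n^{\beta_n}$ $(\beta\in\mathbb Z^n)$, with $x^\beta x^{\mu}=\theta(\beta,\mu)x^\mu x^\beta\in k^*x^{\beta+\mu}$. The $x^\beta$ with $\beta\in\mathbb Z_+^n$ span the multiparameter quantum space $A_\theta$.

A *monomial* is an element of some $k^*x^\beta$. The algebra $T$ is a domain, and its units are the monomials. We write $\operatorname{supp}a$ for the set of exponents occurring in $a$. For a real linear form $\nu$, the *$\nu$-initial form* of $a\neq 0$ is the sum of its terms on which $\nu$ is least. Initial forms are multiplicative. An automorphism $K$ is *diagonal* if $Kx^\beta=\chi(\beta)x^\beta$ for a character $\chi$.

The algebra $A$ is the case $\theta=q^\omega$, where $\omega$ is bilinear and $\omega(\varepsilon_s,\varepsilon_t)=\operatorname{sgn}(s-t)$. We shall often use
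$$\omega(\beta,\alpha_m)=\beta_m+\beta_{m+1}.\tag{i}$$

## 2. Skew Derivations and Their Poles

**2.1** In this section $\theta$ is arbitrary. Let $K$ be diagonal with character $\chi$, and put
$$d_u(a)=au-uK(a)\quad(u\in T),\qquad \psi_\xi(\beta)=\theta(\xi,\beta)\chi(\beta).$$
Skew derivations for diagonal automorphisms were determined by Jordan [9]. We include a proof of the special case we need.

**Lemma.** *Let $\lambda\in k^*$ not be a root of unity.*

(1) *Every $K$-derivation $\partial$ of $A_\theta$ with $K\partial=\lambda\partial K$ equals $d_u$ for a unique $u\in T$ with $K(u)=\lambda u$.*

(2) *Let $K(u)=\lambda u$. Then $d_u$ preserves $A_\theta$ if and only if every $\xi\in\operatorname{supp}u$ either lies in $\mathbb Z_+^n$ or has a **pole** at some index $t$, which means that*
$$\xi_t=-1,\qquad \xi_m\ge0\ \ (m\ne t),\qquad \psi_\xi(\beta)=\lambda^{-\beta_t}\ \text{ for all }\beta.$$

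(3) *In that case all poles of $u$ are at the same index.*

*Proof.* (1) Split $\partial$ into its finitely many $\mathbb Z^n$-homogeneous components. A nonzero component of degree $\xi$ has the form $x^\beta\mapsto c(\beta)x^\beta x^\xi$, and $\psi_\xi(\xi)=\chi(\xi)=\lambda\ne1$. The Leibniz rule reads $c(\beta+\mu)=c(\beta)\psi_\xi(\mu)+c(\mu)$. Exchanging $\beta$ and $\mu$ shows that $c$ is a multiple of $1-\psi_\xi$. Since
$$d_{x^\xi}(x^\beta)=(1-\psi_\xi(\beta))\,x^\beta x^\xi,\tag{i}$$
existence and uniqueness follow.

(2) By (i), the condition is that for each $\xi$ and $m$, either $\psi_\xi(\varepsilon_m)=1$ or $\xi+\varepsilon_m\in\mathbb Z_+^n$. Choose $t$ with $\psi_\xi(\varepsilon_t)\ne1$. If $\xi\notin\mathbb Z^n_+$, the condition says that $\xi_t=-1$, and that $\xi_m\ge0$ and $\psi_\xi(\varepsilon_m)=1$ for $m\ne t$. Now use $\psi_\xi(\xi)=\lambda$.

(3) If $\xi,\xi'$ have poles at $t\ne t'$, then $\lambda^2=\psi_\xi(\xi')\psi_{\xi'}(\xi)=\lambda^{-\xi'_t-\xi_{t'}}$. This is impossible, as $\xi'_t,\xi_{t'}\ge0$. ∎

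**2.2** Let $p=q^r$ with $r\ge1$. Call a triple $(\chi,u,v)$ *admissible* for $p$ if $K(u)=p^2u$, $K(v)=p^{-2}v$, and both $d_u$ and $d_v$ preserve $A_\theta$. It defines operators
$$e(a)=\frac{au-uK(a)}{1-p^{-2}},\qquad f(a)=\frac{va-K^{-1}(a)v}{p-p^{-1}}.\tag{i}$$
Apply Lemma 2.1 to $e_i$ and $f_iK_i$. It shows that every structure with diagonal $K_i$ comes from unique triples $(\chi_i,u_i,v_i)$ admissible for $q_i$.

Replacing $(K_i,e_i,f_i)$ by $(K_i^{-1},f_i,e_i)$ gives a structure on the opposite algebra, with triples $(\chi_i^{-1},q_i^{-1}v_i,q_iu_i)$. We call it the *mirror* structure. We identify $A^{\rm op}$ with $A$ by $x_s\mapsto x_{n+1-s}$.

**2.3** The relations of $U_q(\mathfrak g)$ can now be read inside $T$.

**Proposition.** *Admissible triples $(\chi_i,u_i,v_i)$ define a $U_q(\mathfrak g)$-module algebra structure on $A_\theta$ if and only if the following hold.*

(A) *$K_i(u_j)=q^{b_{ij}}u_j$ and $K_i(v_j)=q^{-b_{ij}}v_j$ for all $i,j$.*

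(B) *For all $i,j$, every exponent $\mu$ of*
$$w_{ij}=v_ju_i-q^{-b_{ij}}u_iv_j-\delta_{ij}(1-q_i^{-2})$$
*satisfies $\theta(\mu,\cdot)\chi_i\chi_j=1$.*

(C) *$S_{ij}(u_i,u_j)=S_{ij}(v_i,v_j)=0$ for $i\ne j$.*

*Proof.* By the uniqueness in Lemma 2.1, (A) is equivalent to the conjugation relations. Assume (A), and let $\tilde e_i,\tilde f_j$ be the numerators in 2.2 (i). Expansion gives
$$[\tilde e_i,\tilde f_j](a)=WK_i(a)-K_j^{-1}(a)W,\qquad W=v_ju_i-q^{-b_{ij}}u_iv_j.\tag{i}$$
So the relation for $[e_i,f_j]$ says that $w_{ij}K_i(a)=K_j^{-1}(a)w_{ij}$ for all $a$. This is (B).

Let $H$ be the Hopf algebra on the $e_i,K_i^{\pm1}$ without Serre relations. It is standard that $h=S_{ij}(e_i,e_j)$ satisfies $\Delta h=h\otimes G+1\otimes h$, with $G=K_i^NK_j$ and $N=1-a_{ij}$ (the rank two computation of [7, 4.10], for the opposite coproduct). Define $\phi:H\to T\#k[K_i^{\pm1}:i\in I]$ by $K_i\mapsto K_i$ and $e_i\mapsto-u_iK_i$, and let $H$ act on the target by the adjoint action. Then $e_i$ acts on $T$ as $\tilde e_i$.

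By the symmetry of $(b_{ij})$, $\phi(h)$ is a nonzero multiple of $gG$, where $g=S_{ij}(u_i,u_j)$. Hence $h$ acts as a nonzero multiple of $a\mapsto ag-gG(a)$. Since $G(g)=q^{2r_iN+2r_j}g$, Lemma 2.1 shows that this map vanishes on $A_\theta$ only if $g=0$. The mirror gives the same statement for the $f_i$.

Finally, the module algebra axioms hold for the generators, hence for all of $U_q(\mathfrak g)$. ∎

**2.4** Condition (B) is easy to read when $v_j$ is a monomial.

**Lemma.** *Assume (A), and let $v_j$ be a monomial with a pole at $s$.*

(1) *For $i\ne j$, (B) holds for $w_{ij}$ if and only if each $\xi\in\operatorname{supp}u_i$ has $\xi_s\le0$, with $\xi_s=-1$ allowed only when $r_i=r_j$.*

(2) *(B) holds for $w_{jj}$ if and only if the terms of $u_j$ with $\xi_s\ge1$ add up to $v_j^{-1}$.*

*Proof.* Let $\eta$ be the exponent of $v_j$. The pole condition gives $\theta(\eta,\xi)=q_j^{2\xi_s}q^{-b_{ij}}$, so
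$$v_jx^\xi-q^{-b_{ij}}x^\xi v_j=(1-q_j^{-2\xi_s})\,v_jx^\xi.$$
Distinct $\xi$ give distinct exponents, and the term vanishes exactly when $\xi_s=0$. The exponent $\xi+\eta$ is permitted in (B) exactly when $\theta(\xi,\beta)\chi_i(\beta)=q_j^{-2\beta_s}$ for all $\beta$. Taking $\beta=\xi$ gives $r_i=-r_j\xi_s$, so $\xi_s=-1$ and $r_i=r_j$. Conversely, in that case the identity is the pole condition for $\xi$. Both statements follow. ∎

## 3. Rigidity and the Case of $\mathfrak{sl}_2$

**3.1** Let $\theta$ still be arbitrary, and let $(\chi,u,v)$ define a nondegenerate $U_p(\mathfrak{sl}_2)$-structure on $A_\theta$. Then $\chi^2\ne1$ and
$$vu-p^{-2}uv=1-p^{-2}+w,\qquad \theta(\mu,\cdot)\chi^2=1\ \text{ for }\mu\in\operatorname{supp}w.\tag{i}$$
In particular $0\notin\operatorname{supp}w$, so there is $\gamma\in\operatorname{supp}u$ with $-\gamma\in\operatorname{supp}v$. As $\chi(\gamma)=p^2$, we have $\gamma\ne0$. By Lemma 2.1, $\gamma$ is of the form $\varepsilon_s-\varepsilon_t$, $\varepsilon_s$ or $-\varepsilon_s$. The last case is the mirror of the second.

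**Proposition.** *If $\gamma=\varepsilon_s-\varepsilon_t$ or $\gamma=\varepsilon_s$, then $v$ is a monomial.*

*Proof.* The exponent $-\gamma$ has a pole at $s$. So all poles of $v$ are at $s$, and
$$\theta(-\gamma,\beta)\chi(\beta)=p^{2\beta_s}\quad\text{for all }\beta.\tag{ii}$$
For $\mu\in\operatorname{supp}w$ we have $\chi(\mu)=1$ and $\theta(\mu,\gamma)=p^{-4}$. Hence (ii) gives
$$\mu_s=-2\qquad(\mu\in\operatorname{supp}w).\tag{iii}$$
Put
$$X=(\operatorname{supp}v+\gamma)\setminus\{0\},\qquad Y=\{\xi-\gamma:\ \xi\in\operatorname{supp}u,\ \xi_s\le0\}.$$
On $X$ we have $\chi=1$ and $\mu_s\ge0$. On $Y$ we have $\mu_s<0$. We show in three steps that $X$ is empty.

(I) *There is a linear form $\ell$ which is positive on $X$ and nonnegative on $Y$.*

Let $\gamma=\varepsilon_s-\varepsilon_t$. Multiplying (ii) by the pole condition for $\gamma$ gives $\chi(\beta)^2=p^{2\beta_s-2\beta_t}$. Thus $\xi_s=\xi_t+2\ge1$ on $\operatorname{supp}u$, and $\eta_t=\eta_s+2\ge1$ on $\operatorname{supp}v$. So $Y=\emptyset$ and $X\subset\mathbb Z_+^n$, and we take $\ell(\beta)=|\beta|$.

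Let $\gamma=\varepsilon_s$. Then $X\subset\mathbb Z_+^n$, and $X$ contains no multiple of $\varepsilon_s$. The form $|\beta|-\beta_s$ works unless $-\varepsilon_t\in\operatorname{supp}u$ for some $t\ne s$.

In that remaining case take $\ell(\beta)=|\beta|-\beta_s-\beta_t$. By Lemma 2.1 (3), it is nonnegative on both supports. Put $\tau=\varepsilon_s+\varepsilon_t$. Since $\chi(\varepsilon_t)=p^{-2}$, the exponents of $u$ and $v$ on which $\ell$ vanishes have the forms $\gamma+a\tau$ and $-\gamma+b\tau$ respectively. Take $a$ and $b$ maximal, so that $a,b\ge0$. Only this pair contributes to the exponent $(a+b)\tau$ on the left of (i). By (ii), it does so with the factor
$$1-p^{-2}\theta(\gamma+a\tau,-\gamma+b\tau)=1-p^{-2(a+b+1)}\ne0.$$
By (iii), $a+b=0$. Thus $b=0$, and $\ell$ is positive on $X$.

(II) *We have $\mu_s=0$ for all $\mu\in X$.*

Suppose not, and put
$$\rho=\min\{\ell(\mu)/\mu_s:\mu\in X,\ \mu_s>0\}>0,\qquad \nu(\beta)=\ell(\beta)-\rho\beta_s.$$
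Then $\nu$ is nonnegative on $X$, vanishes somewhere on $X$, and is positive on $Y$. Let $\bar u,\bar v$ be the $\nu$-initial forms of $u,v$. Then $\bar v$ has $-\gamma$ in its support and is not a monomial. Each exponent $\xi$ of $\bar u$ has $\nu(\xi)\le\nu(\gamma)$, and therefore $\xi_s\ge1$.

So all exponents $\mu$ of $\bar u\bar v$ and $\bar v\bar u$ have $\mu_s\ge0$. Taking the corresponding $\nu$-homogeneous component of (i) and using (iii), we get
$$\bar v\bar u-p^{-2}\bar u\bar v=(1-p^{-2})c,\qquad c\in\{0,1\}.$$
Put $M=\bar u\bar v-c$, the usual normal element of a quantum Weyl algebra. It is nonzero, because $T$ is a domain and $\bar v$ is not a unit. Moreover
$$\bar vM=(\bar v\bar u-c)\bar v=p^{-2}M\bar v.$$
The $\ell$-initial form of $\bar v$ is a monomial of exponent $-\gamma$. Passing to $\ell$-initial forms, we find $\mu\in\operatorname{supp}M$ with $\theta(-\gamma,\mu)=p^{-2}$. Since $\chi(\mu)=1$, (ii) gives $\mu_s=-1$, a contradiction.

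(III) By (II), every exponent $\eta$ of $v$ has a pole at $s$, so $\theta(\eta+\gamma,\cdot)=1$. Hence $v=Zx^{-\gamma}$, with $Z$ central and of degree $0$ in $x_s$. The component of (i) of degree $0$ in $x_s$ shows that $Z$ divides $1-p^{-2}$. So $Z$ is a unit, that is, a monomial. ∎

**3.2** Proposition 3.1, Lemma 2.4 (2) and the mirror together give the following.

**Theorem.** *For any $\theta$, the nondegenerate $U_p(\mathfrak{sl}_2)$-module algebra structures on $A_\theta$ with diagonal $K$ are given exactly by the admissible triples of the following forms, where $c\in k^*$:*

(1) *$u=c\,x_t^{-1}x_s$ and $v=u^{-1}$, with $s\neq t$;*

(2) *$u=cx_s+P$ and $v=(cx_s)^{-1}$, where no term of $P$ has positive degree in $x_s$;*

(3) *$u=(cx_s)^{-1}$ and $v=cx_s+Q$, where no term of $Q$ has positive degree in $x_s$.* ∎

**3.3** We return to $A$, with $p=q^r$. Consider the following triples, in which $\chi=q^h$ and $c\in k^*$. The label $\mathsf L_s$ is used only for $r=1$ and $s<n$.

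| label | $\gamma$ | $h(\beta)$ | $u$ | $v$ |
|---|---|---|---|---|
| $\mathsf L_s$ | $\alpha_s$ | $\beta_s-\beta_{s+1}$ | $c\,x_{s+1}^{-1}x_s$ | $u^{-1}$ |
| $\mathsf R_s$ | $\varepsilon_s$ | $\sum_{m<s}\beta_m+2r\beta_s-\sum_{m>s}\beta_m$ | $cx_s+P$ | $(cx_s)^{-1}$ |
| $\mathsf D_s$ | $-\varepsilon_s$ | $\sum_{m<s}\beta_m-2r\beta_s-\sum_{m>s}\beta_m$ | $(cx_s)^{-1}$ | $cx_s+Q$ |

Here $P$ is any linear combination of the $x^\xi$ with $\xi\in\mathbb Z_+^n$, $\xi_s=0$ and $h(\xi)=2r$. One further exponent is allowed in each of three cases:
$$\xi=(4r,-1),\quad(2r-1,0,-1),\quad(2r+1,-1,0)\qquad\text{for }(n,s)=(2,2),\ (3,2),\ (3,3).\tag{i}$$
Likewise $Q$ is any linear combination of the $x^\eta$ with $\eta\in\mathbb Z_+^n$, $\eta_s=0$ and $h(\eta)=-2r$, with the further exponents
$$\eta=(-1,4r),\quad(-1,0,2r-1),\quad(0,-1,2r+1)\qquad\text{for }(n,s)=(2,1),\ (3,2),\ (3,1).\tag{ii}$$
The mirror exchanges $\mathsf L_s$ with $\mathsf L_{n-s}$, and $\mathsf R_s$ with $\mathsf D_{n+1-s}$.

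**Corollary.** *These triples give exactly the nondegenerate $U_{q^r}(\mathfrak{sl}_2)$-structures on $A$ with diagonal $K$.*

*Proof.* We decide which triples of Theorem 3.2 are admissible. In case (1), dividing the two pole conditions gives $\omega(\varepsilon_s-\varepsilon_t,\beta)=-r(\beta_s+\beta_t)$. This holds exactly when $r=1$ and $t=s+1$, and the pole conditions then amount to the stated $h$.

In case (2), the pole condition for $v$ is equivalent to the stated $h$. It remains to find the possible poles of $P$. If $\xi$ has a pole at $t$, then $\omega(\xi,\beta)=-h(\beta)-2r\beta_t$. By 1.4 (i),
$$-1\le\xi_m+\xi_{m+1}=-h(\alpha_m)-2r(\alpha_m)_t.\tag{iii}$$
Here $h(\alpha_{s-1})=1-2r$, $h(\alpha_s)=1+2r$, and $h(\alpha_m)=0$ otherwise. If $s<n$, taking $m=s$ forces $t=s+1$. If $t<n$, taking $m=t$ forces $t=s-1$. So $(s,t)$ is $(n-1,n)$, $(n,n-1)$ or $(n,n)$.

In the first two cases $\xi_s=0$, and $h(\xi)=2r$ gives $\xi_1+\dots+\xi_{n-2}=2r\mp1>0$. But (iii) gives $\xi_m+\xi_{m+1}=0$ for $m\le n-3$. Hence $n=3$. In the last case $\xi_1+\dots+\xi_{n-1}=4r$, while $\xi_m+\xi_{m+1}=0$ for $m\le n-2$. Hence $n=2$.

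This leaves the exponents (i), and substitution shows that they satisfy the pole condition. Case (3) is the mirror of case (2). ∎

## 4. The Classification

**4.1** We first remove the assumption that the $K_i$ are diagonal. Part (1) below is due to Alev and Chamarie [1] in characteristic zero. Let $J$ be the ideal generated by $x_1,\dots,x_n$.

**Lemma.** (1) *For $n\ge2$, every automorphism of $A$ is diagonal, except that for $n=3$ it may be composed with $x_2\mapsto x_2+cx_1x_3$.*

(2) *For every $n\ge1$, every nondegenerate structure on $A$ is isomorphic to one with all $K_i$ diagonal.*

*Proof.* (1) Let $y_s$ be the image of $x_s$, with constant term $c_s$ and linear part $y'_s$. The $y'_s$ are linearly independent, since the $y_s$ generate $A/J^2$. In degree one the relations give $c_sy'_t+c_ty'_s=0$ for $s\ne t$, so all $c_s=0$. In degree two, the coefficient of $x_m^2$ shows that $x_m$ occurs in at most one $y'_s$. So the linear part permutes the lines $kx_s$, and it keeps their order because $q\ne q^{-1}$. Thus
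$$y_s\in k^*x_s+J^2.\tag{i}$$
So far we have used only $q^2\ne1$.

Since $y_s$ is normal, $y_sx_m=gy_s$ for some $g\in A$. Comparing the lexicographically highest and lowest exponents gives $g\in k^*x_m$. Hence any two exponents of $y_s$ differ by an element of the radical of $\omega$. This radical is $0$ for $n$ even and $\mathbb Z(1,-1,\dots,1)$ for $n$ odd. Together with (i), this proves (1).

(2) Only $n=1$ and $n=3$ need an argument. Put $\zeta=x_1$ or $\zeta=x_2(x_1x_3)^{-1}$ respectively. The $K_i$ act on $\zeta$ by commuting affine maps, and every translation of $\zeta$ comes from an automorphism of $A$. If one of these maps is not a translation, its unique fixed point is fixed by all of them. Moving that point to $0$ makes all $K_i$ diagonal.

It remains to exclude that some $K=K_i$ acts by $\zeta\mapsto\zeta+c$ with $c\ne0$. For $n=1$, such a $K$ is locally unipotent, which forces $e_i=0$. For $n=3$ write
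$$Kx_1=\chi_1x_1,\qquad Kx_3=\chi_3x_3,\qquad Kx_2=\chi_1\chi_3(x_2+cx_1x_3).$$
Give $x_1,x_2,x_3$ the bidegrees $(1,0),(1,1),(0,1)$. Then $K$ preserves bidegrees, and its only eigenvalue in bidegree $(a,b)$ is $\chi_1^a\chi_3^b$. Let $\partial$ be a nonzero component of $e_i$ or $f_iK$, of bidegree $(a,b)$. Then $K\partial=\lambda\partial K$ with $\lambda=\chi_1^a\chi_3^b=q_i^{\pm2}$.

Suppose $a<0$. Then $\partial x_3=0$, and $g=\partial x_2$ is a scalar multiple of a power of $x_3$, so $Kg=\lambda\chi_1\chi_3g$. Evaluating $K\partial=\lambda\partial K$ on $x_2$ gives $\partial(x_1x_3)=0$, whence $\partial x_1=0$. So $g\in k^*x_3^{b+1}$ and $a=-1$. Applying $\partial$ to $x_2x_1=qx_1x_2$ and $x_3x_2=qx_2x_3$ gives $\chi_1=q^{-b}$ and $\chi_3=q^{-1}$. Then $\lambda=1$, which is false.

If $b<0$, the same argument gives $b=-1$, $\chi_1=q$ and $\chi_3=q^a$, and again $\lambda=1$. So $a,b\ge0$, and $(a,b)\ne(0,0)$ as $\lambda\neq 1$. Thus $[e_i,f_i]$ has no component of bidegree $(0,0)$. This gives $K=K^{-1}$, contrary to nondegeneracy. ∎

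**4.2** A *labelling* assigns to each $i\in I$ a label from 3.3, with $r=r_i$, and so a vector $\gamma_i$ and a form $h_i$. Call it *consistent* if $h_i(\gamma_j)=b_{ij}$ for all $i,j$. This condition does not involve $q$.

**Lemma.** *A labelling is consistent if and only if the following hold.*

(1) *The labels are distinct. There is at most one label $\mathsf R_s$ and at most one label $\mathsf D_t$, and $t\le s$ if both occur. The label $\mathsf R_s$ excludes $\mathsf L_s$, and $\mathsf D_t$ excludes $\mathsf L_{t-1}$.*

(2) *Two vertices are adjacent exactly when their labels form one of the pairs*
$$\mathsf L_m-\mathsf L_{m+1},\qquad \mathsf L_{s-1}-\mathsf R_s,\qquad \mathsf D_t-\mathsf L_t,\qquad \mathsf D_t-\mathsf R_s.$$
*On such an edge $a_{ij}=a_{ji}=-1$ and $r_i=r_j=1$, except that on $\mathsf D_s-\mathsf R_s$ the condition is $a_{ij}=a_{ji}=-2$.*

*In particular, a connected diagram of finite type with a consistent labelling is $A_m$ with $m\le n$.*

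*Proof.* For $i\ne j$ we need $h_i(\gamma_j)=h_j(\gamma_i)=b_{ij}\le0$. The two values are as follows.

- For $\mathsf L_m,\mathsf L_{m'}$, both are $2$, $-1$ or $0$, according as $|m-m'|$ is $0$, $1$ or larger.
- For $\mathsf L_m,\mathsf R_s$, they are $(1,1+2r)$ if $m=s$, $(-1,1-2r)$ if $m=s-1$, and $(0,0)$ otherwise.
- For $\mathsf R_s,\mathsf R_{s'}$, one of them is positive.
- For $\mathsf D_t,\mathsf R_s$, both are $1$ if $t>s$, both are $-1$ if $t<s$, and they are $-2r_i,-2r_j$ if $t=s$.

The other pairs are mirrors of these. Since $r_i$ divides $b_{ij}$, we obtain (1) and (2).

By (1), each vertex has at most two neighbours, so a connected diagram of finite type is a simply laced path. There are at most $n+1$ vertices. If there are $n+1$, the labels are $\mathsf D_1,\mathsf L_1,\dots,\mathsf L_{n-1},\mathsf R_n$, and the diagram is $A_n^{(1)}$. ∎

**4.3** We can now state the main result.

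**Theorem.** *Let $k$ be any field, $q$ not a root of unity, $n\ge1$, and $\mathfrak g$ a symmetrizable Kac–Moody algebra. Up to isomorphism, the nondegenerate $U_q(\mathfrak g)$-module algebra structures on $k[A_q^{n|0}]$ are exactly the following. Choose a consistent labelling, and at each vertex a triple from 3.3 with that label, acting by 2.2 (i), subject to two conditions.*

(a) *If $\mathsf L_m$ occurs, neither $P$ nor $Q$ involves $x_m$ or $x_{m+1}$. If $\mathsf L_{s-1}$ and $\mathsf R_s$ occur, then $P=0$. If $\mathsf D_t$ and $\mathsf L_t$ occur, then $Q=0$.*

(b) *If $\mathsf R_s$ and $\mathsf D_t$ both occur, then either $(t,s)=(1,n)$ and $P=Q=0$, or $n=3$ and, after rescaling the variables, one of the following holds:*
$$(t,s)=(1,2),\qquad u_{\mathsf R}=x_2+x_1x_3^{-1},\qquad v_{\mathsf D}=x_1+x_2x_3;\tag{i}$$
$$(t,s)=(2,3),\qquad u_{\mathsf R}=x_3+x_1x_2,\qquad v_{\mathsf D}=x_2+x_1^{-1}x_3.\tag{ii}$$

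*Proof.* By Lemma 4.1 and Corollary 3.3, we may assume that every vertex carries a triple from 3.3. Condition (A) of Proposition 2.3 forces the labelling to be consistent. It remains to examine (A), (B), (C) for each pair of distinct vertices.

We use two facts about $S(y,g)=y^2g-[2]ygy+gy^2$. First, $S(y,g)=S(g,y)=0$ if $yg=q^{\pm1}gy$. Second, suppose that
$$yg=q^{\epsilon}gy,\qquad zg=q^{-\epsilon}gz,\qquad yz=q^2zy,\qquad \epsilon=\pm1.$$
Then expansion gives
$$S(g,y+z)=0,\qquad S(y+z,g)=(1+q^2)(2-q^{1+\epsilon}-q^{-1-\epsilon})\,gzy.\tag{iii}$$
The last expression vanishes exactly when $\epsilon=-1$.

(I) *Two labels $\mathsf L$.* Here (A) is consistency, (B) follows from Lemma 2.4, and (C) follows from 1.4 (i). No condition arises.

(II) *Labels $\mathsf L_m$ and $\mathsf R_s$.* Suppose they are not adjacent, so that $s\notin\{m,m+1\}$. Then (A) says that $\xi_m=\xi_{m+1}$ on $\operatorname{supp}P$. By Lemma 2.4, (B) requires $\xi_m\le0$. An exponent has at most one negative coordinate, so $\xi_m=\xi_{m+1}=0$. Conversely, this gives (B) by Lemma 2.4 and (C) by 1.4 (i).

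Suppose $m=s-1$, so that $r=1$. Then (A) says that $\xi_{s-1}=\xi_s-1<0$ on $\operatorname{supp}P$. By 3.3 (i), either $P=0$, or $n=s=3$ and $P$ is a monomial of exponent $(3,-1,0)$. In the second case (iii) applies with $g=x_3^{-1}x_2$, $y=cx_3$, $z=P$ and $\epsilon=1$, so (C) fails. For $P=0$, (B) and (C) hold as in (I).

The pair $\mathsf L_m,\mathsf D_t$ is the mirror of this one. We have obtained (a).

(III) *Labels $\mathsf R_s$ at vertex $1$ and $\mathsf D_t$ at vertex $2$.* Here $t\le s$ and $r_1=r_2=r$. By Lemma 2.4, $w_{21}$ satisfies (B). The terms $x_s$ of $u_1$ and $x_t$ of $v_2$ contribute to $w_{12}$ a nonzero multiple of $(1-q^{2r})x_tx_s$. Now
$$\omega(\varepsilon_t+\varepsilon_s,\beta)+h_1(\beta)+h_2(\beta)=4\sum_{m<t}\beta_m-4\sum_{m>s}\beta_m.$$
So (B) permits this exponent exactly when $(t,s)=(1,n)$.

Let $(t,s)=(1,n)$. If $n=1$, then $P=Q=0$ by 3.3. The algebra $T$ is commutative, and (C) holds because the four coefficients of $S_{12}$ sum to zero. If $n\ge2$, then $r=1$ and $(h_1+h_2)(\beta)=\beta_n-\beta_1$. By (A), an exponent of $P$ has $\xi_1=\xi_n-1<0$, and 3.3 (i) contains no such exponent. Hence $P=0$, and $Q=0$ by the mirror. Now (C) holds because $x_nx_1=qx_1x_n$.

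Let $(t,s)\ne(1,n)$. The term $x_tx_s$ must cancel, so $\xi+\eta=\varepsilon_t+\varepsilon_s$ for some $\xi\in\operatorname{supp}P$ and $\eta\in\operatorname{supp}Q$. All possible exponents of $P$ and $Q$ have total degree at least $2$, except $(1,0,-1)$ and its mirror. Up to the mirror, we may assume that $n=3$, $s=2$, $r=1$ and $\xi=(1,0,-1)$. Then $h_2(\xi)<0$ forces $t=1$, so
$$h_1=\beta_1+2\beta_2-\beta_3,\qquad h_2=-2\beta_1-\beta_2-\beta_3.$$
By (A), $h_2=-1$ on $\operatorname{supp}P$, which leaves only $\xi$. Also $h_1=1$ on $\operatorname{supp}Q$. Of the candidates $(0,2,0)$, $(0,1,1)$, $(0,0,2)$, $(0,-1,3)$, this leaves only $(0,1,1)$. After rescaling, $u_1=x_2+x_1x_3^{-1}$ and $v_2=x_1+c'x_2x_3$. We compute
$$w_{12}=v_2u_1-qu_1v_2=(1-q^2)(1-c')\,x_1x_2.$$
So (B) holds exactly when $c'=1$. Condition (C) then follows from (iii) with $\epsilon=-1$, applied to
$$(g,y,z)=(x_1^{-1},\,x_2,\,x_1x_3^{-1})\quad\text{and}\quad(x_2^{-1},\,x_2x_3,\,x_1).$$
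This is (i), and its mirror is (ii) after rescaling. ∎

**4.4** We spell out the theorem for connected diagrams.

**Corollary.** *Let $q$ not be a root of unity, let the diagram of $\mathfrak g$ be connected, and let $\gcd(r_i)=1$.*

(1) *The algebra $A$ has a nondegenerate $U_q(\mathfrak g)$-structure if and only if $\mathfrak g$ has type $A_m$ with $m\le n$, or type $A_n^{(1)}$.*

(2) *For $2\le m\le n$, the number of isomorphism classes of nondegenerate $U_q(\mathfrak{sl}_{m+1})$-structures is $2(3n-2m+1)$, except that it is $16$ for $(n,m)=(3,2)$.*

(3) *In type $A_n^{(1)}$ with $n\ge2$, each nondegenerate structure, after its vertices are numbered in the order $\mathsf D_1,\mathsf L_1,\dots,\mathsf L_{n-1},\mathsf R_n$, is isomorphic for exactly one $z\in k^*$ to the one with*
$$u_0=zx_1^{-1},\qquad u_s=x_{s+1}^{-1}x_s\ \ (1\le s<n),\qquad u_n=x_n,\qquad v_i=u_i^{-1}.$$

(4) *If the $K_s$ of $U_q(\mathfrak{sl}_n)$ act as in 1.1 (i), then so do the $e_s$ and $f_s$, after rescaling the variables. This holds even for a single copy of $U_q(\mathfrak{sl}_2)$.*

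*Proof.* The structures 4.3 (i) and (ii) admit no third vertex, by (a) and Lemma 4.2. Apart from them, a connected set of $m\ge2$ labels is one of the following:

- the full cycle $\mathsf D_1,\mathsf L_1,\dots,\mathsf L_{n-1},\mathsf R_n$;
- one of its $n+1$ arcs with $m\le n$ vertices;
- one of the $n-m$ chains $\mathsf L_{s-m+1},\dots,\mathsf L_{s-1},\mathsf R_s$ with $m\le s<n$;
- one of the $n-m$ mirrors of these chains.

All of these occur, and they force $P=Q=0$. With Corollary 3.3, this proves (1).

On a path the $\gamma_i$ are part of a basis of $\mathbb Z^n$, so rescaling makes all constants $c$ equal to $1$. Each path can be numbered in two ways. Different labellings are not isomorphic, because by 4.1 (i) conjugation does not change the action of $K_i$ on $J/J^2$. This gives (2), the four extra classes being 4.3 (i) and (ii) with their two numberings.

On the cycle, rescaling normalizes $u_1,\dots,u_n$. An isomorphism between two normalized structures commutes with the $K_i$. It is therefore diagonal, since for $n=3$ the elements $x_2$ and $x_1x_3$ have different weights. As it fixes $u_1,\dots,u_n$, it is the identity. This gives (3).

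In (4) the labels must be the $\mathsf L_s$. For $c=1$ these triples give $e_sx_{s+1}=x_s$ and $f_sx_s=x_{s+1}$, and kill the other variables. So they agree with 1.1 (i). ∎

*Remark.* For $n=2$, Corollary 3.3 with $r=1$ gives the five nondegenerate families of [3], and (2) gives the six nondegenerate $U_q(\mathfrak{sl}_3)$-structures of [2].

## 5. An Application: Divided Powers at Roots of Unity

**5.1** From now on $n\ge2$ and we assume only $q^2\ne1$. We read $x^{(\beta)}$ as $0$ for $\beta\notin\mathbb Z_+^n$.

**Proposition.** *For $z\in k^*$, the operators 1.1 (i) together with*
$$\begin{aligned}
e_nx^{(\beta)}&=-q^{|\beta|+1}[\,|\beta|\,][\beta_n+1]\,x^{(\beta+\varepsilon_n)},& e_0x^{(\beta)}&=z\,q^{1-|\beta|}x^{(\beta-\varepsilon_1)},\\
f_nx^{(\beta)}&=q^{-|\beta|}x^{(\beta-\varepsilon_n)},& f_0x^{(\beta)}&=-z^{-1}q^{|\beta|}[\,|\beta|\,][\beta_1+1]\,x^{(\beta+\varepsilon_1)},\\
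K_nx^{(\beta)}&=q^{|\beta|+\beta_n}x^{(\beta)},& K_0x^{(\beta)}&=q^{-|\beta|-\beta_1}x^{(\beta)}
\end{aligned}$$
*make $\mathcal A_q(n)$, and $\mathcal A_q(n,\mathbf 1)$ when it is defined, module algebras over the quantum group of type $A_n^{(1)}$. The algebra $A$ carries a corresponding structure.*

*Proof.* For $q$ an indeterminate over $\mathbb Q$ and $z=1$, these are the operators 2.2 (i) of Corollary 4.4 (3). Their coefficients lie in $\mathbb Z[q^{\pm1}]$, both in the basis $x^{(\beta)}$ and in the basis $x^\beta$. So all the identities specialize to $k$. Replacing $e_0,f_0$ by $ze_0,z^{-1}f_0$ preserves them. An operator which raises $\beta_s$ carries the factor $[\beta_s+1]$, so $\mathcal A_q(n,\mathbf 1)$ is stable. ∎

**5.2** No other finite type appears, provided the order of $q^2$ is not small. Step (II) below uses the comparison of low-degree coefficients from [2, 3].

**Theorem.** *Let $q^2$ have finite order $l>10$. Let $B$ be $A$ or $\mathcal A_q(n,\mathbf 1)$, or else let $B=\mathcal A_q(n)$ with $\operatorname{char}k=0$ and $q^l=1$. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, with the usual $r_i\in\{1,2,3\}$. Then $B$ has a nondegenerate $U_q(\mathfrak g)$-module algebra structure if and only if $\mathfrak g=\mathfrak{sl}_{m+1}$ with $m\le n$.*

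*Proof.* Existence follows from Proposition 5.1. For the converse we may assume that $\mathfrak g$ has rank at least $2$. We shall construct a consistent labelling.

Put $C=k$ in the first two cases. In the third, $B=\mathcal A_q(n,\mathbf 1)\otimes C$, where $C=k[x_1^{(l)},\dots,x_n^{(l)}]$ is a central polynomial ring [5, Proposition 2.4]. Let $J=(x_1,\dots,x_n)$, and let $\pi:B\to B/J=C$ be the projection.

Every automorphism preserves $J$, either by 4.1 (i) or because $J$ is the largest nilpotent ideal. The degree two argument for 4.1 (i) applies over the domain $C$, whose units are scalars. So $K_i$ induces an automorphism $\kappa_i$ of $C$, and $K_ix_s\equiv\chi_i(\varepsilon_s)x_s \pmod{J^2}$ for a character $\chi_i$. Note that $e_i$ and $f_i$ map $J^{m+1}$ into $J^m$.

(I) *Each $\kappa_i^2$ is the identity.* For $y\in C$ and $a\in B$, the equality $e_i(ay)=e_i(ya)$ gives
$$\pi e_i(a)\,(\kappa_iy-y)=\pi e_i(y)\,(\kappa_i-1)\pi(a),$$
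and there is a similar identity for $f_i$. Suppose $\kappa_i^2\ne1$. Then $e_i$ and $f_i$ preserve $J$. They act on $C$ as $u_i(1-\kappa_i)$ and $v_i(1-\kappa_i^{-1})$, with $u_i,v_i$ in the fraction field. Both elements are nonzero, since $[e_i,f_i]\ne0$ on $C$.

We have $\kappa_ju_i=q^{b_{ij}}u_i$ and $\kappa_jv_i=q^{-b_{ij}}v_i$ for all $j$. So a neighbour $j$ of $i$ also has $\kappa_j^2\ne1$. The computation 2.3 (i) now gives
$$(1-q^{-b_{ij}})\,u_iv_j\,(\kappa_i-\kappa_j^{-1})=0.$$
Hence $\kappa_i\kappa_j=1$. Applying this to $u_i$ and $u_j$ gives $q_i^{2+a_{ij}}=q_j^{2+a_{ji}}=1$. This is impossible, because one of $a_{ij},a_{ji}$ equals $-1$.

(II) *Each vertex $i$ has a label such that*
$$\chi_i^2=q^{2h_i},\qquad \chi_j(\gamma_i)^2=q^{2b_{ij}}\quad\text{for all }j.\tag{i}$$

Suppose $\pi f_i(x_s)\ne0$ for some $s$. Conjugation by $K_j^2$ gives $\chi_j(\varepsilon_s)^2=q^{2b_{ij}}$. Apply $f_i$ to the relation between $x_s$ and $x_m$, and compare the coefficients of $x_m$. We get $\chi_i(\varepsilon_m)=q$ for $m<s$ and $\chi_i(\varepsilon_m)=q^{-1}$ for $m>s$. So (i) holds with the label $\mathsf R_s$. In the same way, $\pi e_i(x_s)\ne0$ gives the label $\mathsf D_s$.

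Otherwise $e_i$ and $f_i$ preserve $J$. They vanish on $B/J$, since $\kappa_i^2=1$ and $q_i^4\ne1$. Hence they act $C$-linearly on $J/J^2$. If $\chi_i^2=1$, then $K_i^2$ is unipotent on each $B/J^m$, which forces $e_i=0$. So $\chi_i^2\ne1$, and $[e_i,f_i]$ has a nonzero diagonal entry on $J/J^2$. Thus for some $s\ne t$, the variable $x_s$ occurs in the linear part of $e_ix_t$, and $x_t$ occurs in that of $f_ix_s$.

Put $\gamma_i=\varepsilon_s-\varepsilon_t$. The second equation of (i) follows by conjugation. Apply $e_i$ to the relation between $x_t$ and $x_m$, and $f_i$ to the relation between $x_s$ and $x_m$. The coefficients of $x_sx_m$ and $x_tx_m$ respectively give
$$\chi_i(\varepsilon_m)=q^{-\omega(\gamma_i,\varepsilon_m)}\quad(m\ne t),\qquad \chi_i(\varepsilon_m)=q^{\omega(\gamma_i,\varepsilon_m)}\quad(m\ne s).$$
As $q^4\ne1$, no $m$ lies strictly between $s$ and $t$. Then $q^{4(t-s)}=\chi_i(\gamma_i)^2=q^{4r_i}$, so $t-s=r_i=1$ because $l>10$. Thus (i) holds with the label $\mathsf L_s$.

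(III) By (i), $h_j(\gamma_i)\equiv b_{ij}\pmod l$. For $i\ne j$ we have $|h_j(\gamma_i)|\le2r_j+1\le7$ and $|b_{ij}|\le3$, so the congruence is an equality. For $i=j$ both sides are $2r_i$. The labelling is therefore consistent, and Lemma 4.2 completes the proof. ∎

*Remark.* The full list of Theorem 4.3 does not persist at roots of unity. Let $n=2$ and $q^l=1$, and take $\chi(\beta)=q^{\beta_1-\beta_2}$,
$$u=x_2^{-1}x_1,\qquad v=u^{-1}+x_1^{l-2}Z,\qquad Z\in k[x_1^l,x_2^l].$$
Then $vu-q^{-2}uv=1-q^{-2}$. By 2.3 (i), every $Z$ gives a $U_q(\mathfrak{sl}_2)$-structure on $A$. These structures share Hu's $K$ and $e$ but have different $f$. So the hypothesis on $q$ in Theorem 4.3 cannot be dropped. For the submodule structure of Hu's own action at roots of unity, see [4].
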